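\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Vanishing Viscosity Limit]
{A Short Proof of the Vanishing Viscosity Limit for One-Dimensional
Isentropic Gas Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Perepelitsa that, for
every adiabatic exponent $\gamma>1$, solutions of the one-dimensional
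compressible Navier-Stokes equations converge along a subsequence to a
finite-energy entropy solution of the isentropic Euler equations as the
viscosity vanishes. The main simplification is in the reduction of the
Young measure. After a normalization, the Tartar-Murat relation says that
a Gram kernel equals a divided difference. Averaging along the diagonal
makes the divided difference smooth, and this is incompatible with the
power-law behavior of the entropy kernel at the ends of its support. The
argument is elementary, is the same for all $\gamma>1$, and applies
directly to measures of unbounded support. It uses neither fractional
derivatives nor any earlier reduction theorem. We also shorten the uniform
estimates, remove one hypothesis on the initial data, and prove the local
energy inequality in full.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the limit $\e\to0$ in the Navier-Stokes
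equations for a polytropic gas on $\R^2_+:=(0,\infty)\times\R$:
\begin{equation}\label{NS}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+p)_x=\e u_{xx},
\end{cases}
\end{equation}
with Cauchy data
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0^\e,u_0^\e)
\end{equation}
that approach constant states $(\rho^\pm,u^\pm)$, $\rho^\pm>0$, as
$x\to\pm\infty$. Here $\rho$, $u$, and $m=\rho u$ are the density,
velocity, and momentum, and $0<\e\le\e_0$. With the usual normalization,
the pressure and the internal energy are
\[
p(\rho)=\kappa\rho^\gamma,\qquad e(\rho)=\frac{p(\rho)}{\gamma-1},
\qquad\text{where}\quad \gamma>1,\quad \theta=\frac{\gamma-1}{2},\quad
\kappa=\frac{\theta^2}{\gamma}.
\]
The formal limit is the isentropic Euler system
\begin{equation}\label{Euler}
U_t+F(U)_x=0,\qquad U=(\rho,m),\quad F(U)=\Big(m,\frac{m^2}{\rho}+p\Big).
\end{equation}

Artificial viscosity and difference schemes yield uniformly bounded
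approximate solutions of \eqref{Euler}. Their convergence was proved, by
the compensated compactness method of Murat \cite{Murat} and Tartar
\cite{Tartar}, for a discrete set of exponents by DiPerna \cite{DiPerna},
for $1<\gamma\le5/3$ by Ding-Chen-Luo \cite{DCL} and Chen \cite{Chen}, for
$\gamma\ge3$ by Lions-Perthame-Tadmor \cite{LPT}, and for the remaining
exponents by Lions-Perthame-Souganidis \cite{LPS}. The central step in each
case is the reduction: a Young measure satisfying the Tartar-Murat
commutator relation is shown to be a Dirac mass. The proof in \cite{LPS}
analyzes products of singular fractional derivatives of the entropy kernel.
LeFloch-Westdickenberg \cite{LW} carried this analysis over to measures of
unbounded support for $1<\gamma\le5/3$.

For the physical viscosity in \eqref{NS}, convergence to shock waves was
studied by Gilbarg \cite{Gi} and Hoff-Liu \cite{HL}. The theorem for
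general finite-energy data and all $\gamma>1$ is due to Chen-Perepelitsa
\cite{CP}. They obtain uniform integral estimates and then show, by
separate arguments for $\gamma>3$ and $\gamma<3$, that the connected
components of the support of the Young measure are bounded. For
$\gamma<3$ they finish by quoting the reduction theorems for bounded
support. The later reductions of Schrecker-Schulz \cite{SS} and
Chen-Huang-Li-Wang-Wang \cite{CHLWW} cover more general pressure laws and
rest on the fractional derivative analysis. See also Chen-Kang-Vasseur
\cite{CKV} for the identification of the limit for small $BV$ data and a
class of density-dependent viscosities.

In this paper we prove the theorem of \cite{CP}, stated below as
Theorem~\ref{main}, with a one-page reduction in place of both the analysis
of the support and the theory for bounded support. Let $\chi(s)$ be the
entropy kernel, let $\la\cdot\ra$ denote the average with respect to the
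Young measure, and put $\Phi=\chi/\la\chi\ra$. On the open set
$J=\{\la\chi\ra>0\}$, the commutator relation has the form
\begin{equation}\label{idea}
\la\Phi(s)\Phi(s')\ra=\frac{h(s')-h(s)}{s'-s}.
\end{equation}
This identity appears in \cite{LPT,CP}, where the limit $s'\to s$ is used
to obtain a monotonicity property. We use instead that its left-hand side
is a positive semidefinite kernel. By Loewner's theory of monotone matrix
functions \cite{Loewner,Donoghue}, a positive semidefinite divided
difference is analytic. One therefore expects $\Phi$ to be smooth on $J$,
so that the support of $\chi$ cannot end inside $J$. We need no theorem
from that theory, only its familiar device of mollifying $h$, followed by
Taylor's formula and the Cauchy-Schwarz inequality. To our knowledge,
\eqref{idea} has not been used in this way before. The argument depends on
the $\gamma$-law, and we make no claim about other pressure laws.

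The uniform estimates are those of \cite{CP}, and we prove them again with
two known devices that make the proofs shorter. With the effective velocity
of Kanel \cite{Kanel} and Bresch-Desjardins \cite{BD}, one identity gives
both the energy estimate and the estimate for the density derivative. The
cubic velocity estimate, which goes back to \cite{LPT}, is obtained from an
entropy with its affine part removed, as in \cite{CP2}. This makes the
hypothesis $\sup_\e\int\rho_0^\e|u_0^\e-\bar u|\,dx<\infty$ of \cite{CP}
unnecessary. Finally, the estimates bound the energy flux only in $L^1$, so
the local energy inequality needs an argument beyond direct passage to the
limit. We approximate its generating function by subquadratic ones;
truncated generating functions were used earlier in \cite[Section~13]{CKV}
and \cite{CHW}. Apart from the existence of the viscous solutions, the only
results we quote are the Young measure theorem, Murat's lemma, and the
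div-curl lemma.

The paper is arranged as follows. Section 2 collects the facts about
entropy pairs and defines the solutions. Section 3 contains the uniform
estimates. Sections 4 and 5 deduce the $H^{-1}$--compactness and the
commutator relation. The reduction is carried out in Section 6, and the
main theorem is stated and proved in Section 7.

\section{Weak Entropy Pairs for the Euler Equations}

The phase space is $\HH=\{(\rho,m):\rho>0\}\cup\{(0,0)\}$. All fluxes,
entropies, and kernels are defined to be zero at the vacuum $(0,0)$. For
$\rho>0$, set
\[
a=\rho^\theta,\qquad z=u-a,\qquad w=u+a,
\]
so that $p'(\rho)=\theta^2a^2$, and $z,w$ are the Riemann invariants. Let
\[
d\mu(\tau)=c_\lambda(1-\tau^2)^\lambda\,d\tau\quad\text{on }(-1,1),
\qquad \lambda=\frac{1-\theta}{2\theta}>-\frac12,
\]
where $c_\lambda$ makes $\mu$ a probability measure. The density of $\mu$
is even and square integrable. Integration by parts gives
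\begin{equation}\label{parts}
(1+\theta)\int\tau g(\tau)\,d\mu=\theta\int(1-\tau^2)g'(\tau)\,d\mu
\qquad\text{for }g\in C^1[-1,1].
\end{equation}
In particular, $\int\tau^2d\mu=\theta/\gamma$.

The entropy kernel and the entropy flux kernel \cite{DiPerna,LPT} are
\[
\chi(U;s)=
\begin{cases}
c_\lambda(w-s)^\lambda(s-z)^\lambda,& z<s<w,\\
0,&\text{otherwise},
\end{cases}
\qquad \sigma(U;s)=\big(\theta s+(1-\theta)u\big)\chi(U;s).
\]
We usually omit the argument $U$. Note that
\begin{equation}\label{det}
\chi(s)\sigma(s')-\chi(s')\sigma(s)=\theta(s'-s)\chi(s)\chi(s').
\end{equation}
A function $\psi\in C^1(\R)$ generates the pair
\begin{equation}\label{pair}
\begin{aligned}
\eta^\psi&=\int\psi\chi\,ds=\rho\int\psi(u+a\tau)\,d\mu,\\
q^\psi&=\int\psi\sigma\,ds=\rho\int(u+\theta a\tau)\psi(u+a\tau)\,d\mu .
\end{aligned}
\end{equation}
It is an entropy pair, that is, $\nabla q^\psi=\nabla\eta^\psi\nabla F$ for
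$\rho>0$. Indeed, in the variables $(\rho,u)$ and with $Q=q-u\eta$, this
condition reads $Q_u=\rho\eta_\rho-\eta$ and $\rho Q_\rho=p'\eta_u$. The
first equation is immediate from \eqref{pair}, and the second follows from
\eqref{parts}. In the variables $(\rho,m)$,
\begin{equation}\label{etam}
\eta^\psi_m=\int\psi'(u+a\tau)\,d\mu .
\end{equation}

The functions $\psi=1$ and $\psi=s$ generate the two rows of $(U,F(U))$,
and $\psi=s^2/2$ generates the mechanical energy and its flux:
\[
\eta^*=\tfrac12\rho u^2+e(\rho),\qquad q^*=\tfrac12\rho u^3+me'(\rho).
\]
For any entropy $\eta$, write
$\eta(U|\bar U)=\eta(U)-\eta(\bar U)-\nabla\eta(\bar U)\cdot(U-\bar U)$.
Then
\[
\eta^*(U|\bar U)=\tfrac12\rho(u-\bar u)^2+e^*(\rho,\bar\rho),\qquad
e^*(\rho,\bar\rho)=e(\rho)-e(\bar\rho)-e'(\bar\rho)(\rho-\bar\rho)\ge0.
\]
Since $e^*$ grows like $\rho^\gamma$, we have, for $\bar U$ in a compact
subset of $\{\rho>0\}$,
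\begin{equation}\label{coercive}
|U|+|F(U)|+a^2+\eta^*(U)\le C\big(1+\eta^*(U|\bar U)\big).
\end{equation}

Three further kinds of generating function will be needed.

\begin{lemma}\label{entropies}
The following bounds hold for $\rho>0$ and $u\in\R$.
\begin{enumerate}
\item[(i)] If $\psi\in C_c^\infty(\R)$, then
$|\eta^\psi|+|q^\psi|\le C_\psi\,\rho(1+a)^{1/2}$.
\item[(ii)] The pair $(\eta^\sharp,q^\sharp)$ generated by
$\psi_\sharp(s)=\frac12s|s|$ satisfies $|\eta^\sharp|\le\eta^*$ and
$q^\sharp\ge c\rho(|u|+a)^3$, where $c=c(\gamma)>0$.
\item[(iii)] For $0<\beta<1$, define $\psi_\beta$ by
$\psi_\beta''(s)=(1+|s|)^{-\beta}$ and $\psi_\beta(0)=\psi_\beta'(0)=0$.
Then
\[
\Big|\int\tau\,\psi_\beta''(u+a\tau)\,d\mu\Big|\le C(\gamma)\,\beta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set of $\tau\in(-1,1)$ with $u+a\tau\in\supp\psi$ has length at
most $C(1+a)^{-1}$. By the Cauchy-Schwarz inequality, its $\mu$-measure is
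at most $C(1+a)^{-1/2}$. On this set, $|u+\theta a\tau|\le C(1+a)$.

(ii) The first bound holds because $|\psi_\sharp|=s^2/2$. For the second,
write
\[
\frac{q^\sharp}{\rho}=u\int\psi_\sharp(u+a\tau)\,d\mu
+\theta a\int\tau\psi_\sharp(u+a\tau)\,d\mu .
\]
Since $\psi_\sharp$ is odd and strictly increasing and $\mu$ is even, both
terms are nonnegative, the first is positive if $u\ne0$, and the second is
positive if $a>0$. Their sum is continuous and homogeneous of degree three
in $(u,a)\in\R\times[0,\infty)$, which gives the bound.

(iii) As a function of $\log|s|$, $\psi_\beta''$ has Lipschitz constant at
most $\beta$. Pairing $\tau$ with $-\tau$ and setting $y=u/a$, we bound the
left-hand side by
\[
\beta\int_0^1\Big|\log\frac{|y+\tau|}{|y-\tau|}\Big|\,d\mu(\tau).
\]
For $|y|\ge2$, the integrand is at most $\log3$. For $|y|\le2$, the
integral is bounded uniformly by the Cauchy-Schwarz inequality.
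\end{proof}

Fix smooth monotone functions $\bar\rho(x),\bar u(x)$ equal to
$\rho^\pm,u^\pm$ for $\pm x\ge L_0$. Put
$\bar U=(\bar\rho,\bar\rho\bar u)$ and
\[
E[U]=\int_\R\eta^*\big(U(x)|\bar U(x)\big)\,dx .
\]
We use the notion of solution of \cite[Definition 2.1]{CP}.

\begin{definition}\label{solution}
Let $E[U_0]\le E_0<\infty$. A measurable map $U:\R^2_+\to\HH$ is a
finite-energy entropy solution of \eqref{Euler} with initial data $U_0$ if:
\begin{enumerate}
\item[(i)] $E[U(t)]\le C(E_0,t)$ for a.e.\ $t>0$, where $C(E_0,\cdot)$ is
continuous on $[0,\infty)$;
\item[(ii)] $\eta^\psi(U)_t+q^\psi(U)_x\le0$ in $\mathcal D'(\R^2_+)$ for
$\psi\in\{\pm1,\pm s,s^2\}$;
\item[(iii)] $U$ takes the data $U_0$ in the distributional sense: for all
$\varphi\in C_c^\infty([0,\infty)\times\R)$,
\[
\iint\big(U\varphi_t+F(U)\varphi_x\big)\,dxdt+\int U_0\,\varphi(0,x)\,dx=0.
\]
\end{enumerate}
\end{definition}

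\section{Uniform Estimates for the Viscous Solutions}

We assume that the data \eqref{data} are smooth and that, with $E_0,E_1$
independent of $\e$,
\begin{equation}\label{hyp}
\inf\rho_0^\e>0,\qquad E[U_0^\e]\le E_0,\qquad
\e^2\int\frac{|\rho^\e_{0,x}|^2}{(\rho_0^\e)^3}\,dx\le E_1 .
\end{equation}
Then $(\rho_0^\e)^{-1/2}$ is uniformly continuous, so the energy bound
forces $\rho_0^\e\to\rho^\pm$ as $x\to\pm\infty$. Hence $\rho_0^\e$ is
bounded above and away from zero, and
$\rho_0^\e-\bar\rho,\,u_0^\e-\bar u\in L^2$. As in \cite{CP}, we take
$(\rho^\e,u^\e)$ to be the global smooth solution of
\eqref{NS}--\eqref{data} that Hoff's theorem \cite{Hoff} provides for such
data. For each $T>0$, it satisfies
\begin{equation}\label{class}
\begin{gathered}
\rho^\e,\ 1/\rho^\e\in L^\infty((0,T)\times\R),\qquad
u^\e_x\in L^2((0,T)\times\R),\\
\rho^\e-\bar\rho,\ u^\e-\bar u\in L^\infty(0,T;L^2(\R)).
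\end{gathered}
\end{equation}
We use \eqref{class} only for fixed $\e$, to discard boundary terms at
infinity.

In this section we drop the superscript $\e$. We fix $T>0$ and a compact
interval $K$. Constants may depend on
$T,K,\gamma,\e_0,\bar U,E_0,E_1$, but not on $\e$.

\subsection{Estimate I: Energy and Density Derivative}

\begin{lemma}\label{energy}
There is $C_0=C_0(\gamma,\e_0,\bar U)$ such that
$E[U(t)]\le(1+E_0)\exp(C_0t)$ for all $t\ge0$. Moreover,
\[
\e\int_0^T\!\!\int_\R\big(u_x^2+a_x^2\big)\,dxdt\le C .
\]
\end{lemma}

\begin{proof}
Let $v=u+\e\rho_x/\rho^2$ be the effective velocity. Differentiating
$(\log\rho)_t+u(\log\rho)_x=-u_x$ in $x$ gives
$(\rho(v-u))_t+(\rho u(v-u))_x=-\e u_{xx}$. Thus
\[
\rho(V_t+uV_x)+p_x=S_x
\]
holds both for $(V,S)=(u,\e u_x)$ and for $(V,S)=(v,0)$. Write
$\bar p=p(\bar\rho)$ and $e^*=e^*(\rho,\bar\rho)$, and note that
$e^*+p-\bar p=\rho(e'(\rho)-e'(\bar\rho))$. By the mass equation,
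\begin{align*}
\big(\tfrac12\rho(V-\bar u)^2\big)_t+\big(\tfrac12\rho u(V-\bar u)^2\big)_x
&=(V-\bar u)(S_x-p_x-m\bar u_x),\\
e^*_t+\big(u(e^*+p-\bar p)\big)_x&=up_x-m\,e'(\bar\rho)_x .
\end{align*}
Set $W_V=\frac12\rho(V-\bar u)^2+e^*$ and add. In both cases we obtain
\begin{multline}\label{balance}
(W_V)_t+\big(uW_V+(u-\bar u)(p-\bar p-S)\big)_x+\Delta_V\\
=(\bar u\bar p)_x-\bar u_x\big(p-S+m(V-\bar u)\big)-m\,e'(\bar\rho)_x,
\end{multline}
where $\Delta_V=Su_x+(V-u)p_x$, that is, $\Delta_u=\e u_x^2$ and
$\Delta_v=\e a_x^2$. The right-hand side vanishes for $|x|\ge L_0$. By
\eqref{coercive}, it is at most $\frac12\Delta_V+C(1+W_u+W_V)$, with
$C=C(\gamma,\e_0,\bar U)$.

Integrate \eqref{balance} over the region $0<t'<t$, $|x|<R+b(t')$, where
$b(t')=\int_{t'}^t\|u\|_{L^\infty(\R)}$ is finite by \eqref{class}. The
lateral boundary moves inward at least as fast as the fluid, so the lateral
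terms containing $W_V$ have the favorable sign. The remaining flux is
integrable on $(0,t)\times\R$ by \eqref{class}, so its contribution tends
to zero along some sequence $R\to\infty$. Therefore
\[
\int W_V(t)\,dx+\frac12\int_0^t\!\!\int\Delta_V\,dxdt'
\le\int W_V(0)\,dx+C\int_0^t\!\!\int_{-L_0}^{L_0}(1+W_u+W_V)\,dxdt'.
\]
Here $\int W_u\,dx=E[U]$ and $\int W_v(0)\,dx\le2E_0+E_1$. Now apply
Gronwall's inequality, first with $V=u$ and then with $V=v$.
\end{proof}

We record three consequences. First, by \eqref{coercive},
\begin{equation}\label{local}
\sup_{t\le T}\int_K\big(|U|+|F(U)|+a^2+\eta^*(U)\big)\,dx\le C .
\end{equation}
Second,
\begin{equation}\label{unweighted}
\e\int_0^T\!\!\int_K(1+|u|+a)^2\,dxdt\le C .
\end{equation}
To see this, observe that $\rho\ge\frac12\min\{\rho^-,\rho^+\}-Ce^*$
pointwise. Hence a sufficiently long interval $I\supset K$, independent of
$\e$, satisfies $\int_I\rho\,dx\ge1$ for all $t\le T$. It follows that
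$\min_I|u|\le\int_I|m|\,dx\le C$, and so
$\max_I|u|\le C(1+\|u_x\|_{L^2})$. With Lemma~\ref{energy} and
\eqref{local}, this gives \eqref{unweighted}.

Third, let $\psi\in C^2$ have bounded second derivative. Multiplying
\eqref{NS} by $\nabla\eta^\psi$ and using \eqref{etam}, we find
\begin{equation}\label{entropy}
\eta^\psi_t+q^\psi_x=(\e\eta^\psi_mu_x)_x-D^\psi,\qquad
D^\psi=\e\int\psi''(u+a\tau)\big(u_x^2+\tau u_xa_x\big)\,d\mu,
\end{equation}
and Lemma~\ref{energy} yields
\begin{equation}\label{dissipation}
\|D^\psi\|_{L^1((0,T)\times\R)}\le C\|\psi''\|_{L^\infty}.
\end{equation}
Both formulas hold for $\psi_\sharp$ as well: since $\mu$ has no atoms, we
may differentiate twice under the integral in \eqref{pair}, and
$\eta^\sharp$ is $C^2$ on $\{\rho>0\}$.

\subsection{Estimate II: Higher Integrability of the Density}

\begin{lemma}\label{density}
$\displaystyle\int_0^T\!\!\int_K\rho^{\gamma+1}\,dxdt\le C$.
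\end{lemma}

\begin{proof}
Take $\omega\in C_c^\infty(\R)$ with $\omega=1$ on $K$, and set
$M=\int_{-\infty}^x\omega\rho\,dy$ and $N=\int_{-\infty}^x\omega'm\,dy$.
Both are bounded by \eqref{local}, and $M_t=N-\omega m$. Test the momentum
equation with $\omega M$. The two terms $\omega^2m^2$ cancel, leaving
\[
\int\omega^2\rho(p-\e u_x)\,dx
=\frac{d}{dt}\int\omega Mm\,dx-\int\omega Nm\,dx
-\int\omega'M(\rho u^2+p-\e u_x)\,dx .
\]
The integral of the right-hand side over $(0,T)$ is bounded, by
\eqref{local} and Lemma~\ref{energy}. Since $\rho^2\le1+\rho^{\gamma+1}$,
we also have $\e\rho|u_x|\le\frac12\rho p+C(1+\e u_x^2)$, and the lemma
follows.
\end{proof}

\subsection{Estimate III: Higher Integrability of the Velocity}

\begin{lemma}\label{cubic}
$\displaystyle\int_0^T\!\!\int_K\rho(1+|u|+a)^3\,dxdt\le C$.
\end{lemma}

\begin{proof}
Let $U^-=(\rho^-,\rho^-u^-)$, and consider the entropy pair
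\[
\tilde\eta=\eta^\sharp(U|U^-),\qquad
\tilde q=q^\sharp(U)-q^\sharp(U^-)
-\nabla\eta^\sharp(U^-)\cdot\big(F(U)-F(U^-)\big).
\]
It satisfies \eqref{entropy} with dissipation $D^{\psi_\sharp}$, and
\begin{equation}\label{tilde}
\begin{gathered}
|\tilde\eta|\le C\eta^*(U|U^-),\qquad
|\tilde\eta_m|\le|u-u^-|+|a-(\rho^-)^\theta|,\\
\tilde q\ge c\rho(|u|+a)^3-C(1+|F(U)|).
\end{gathered}
\end{equation}
The first bound holds near $U^-$ by Taylor's formula, because
$\nabla^2\eta^*(U^-)$ is positive definite. Away from $U^-$, it follows
from $|\eta^\sharp|\le\eta^*$ and \eqref{coercive}, because
$\eta^*(U|U^-)$ has a positive lower bound there. The other two bounds come
from \eqref{etam} and Lemma~\ref{entropies}(ii).

Let $\omega(x)$ be smooth and nonincreasing, constant near $-\infty$, zero
near $+\infty$, and such that $\omega'=-1$ on $K$. Testing \eqref{entropy}
with $\omega$ gives
\[
\int_0^T\!\!\int|\omega'|\,\tilde q\,dxdt
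=-\Big[\int\omega\tilde\eta\,dx\Big]_{t=0}^{t=T}
+\int_0^T\!\!\int\big(\e|\omega'|\tilde\eta_mu_x
-\omega D^{\psi_\sharp}\big)\,dxdt .
\]
No term arises at $x=-\infty$. Indeed, $\tilde q$ vanishes to second order
at $U^-$, so for fixed $\e$ we have
$|\tilde q|\le C_\e(1+|u|)(|\rho-\rho^-|^2+|u-u^-|^2)$, and \eqref{class}
makes the flux $\tilde q-\e\tilde\eta_mu_x$ integrable on
$(0,T)\times(-\infty,0)$.

The first term on the right is bounded by \eqref{tilde},
Lemma~\ref{energy}, and \eqref{local}, since $\bar U=U^-$ for $x\le-L_0$.
The second is bounded by Lemma~\ref{energy}, \eqref{unweighted}, and
\eqref{dissipation}. The lower bound for $\tilde q$ and \eqref{local}
complete the proof.
\end{proof}

\section{$H^{-1}$--Compactness of the Entropy Dissipation}

We recall Murat's lemma \cite{Murat2,Tartar}. If a sequence is bounded in
$W^{-1,\ell}_{loc}$ for some $\ell>2$, and is the sum of a precompact
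sequence in $H^{-1}_{loc}$ and a bounded sequence in $L^1_{loc}$, then it
is precompact in $H^{-1}_{loc}$. From now on, $\e$ runs through a sequence
tending to zero.

\begin{proposition}\label{compact}
There is $\ell>2$ such that, for every $\psi\in C_c^\infty(\R)$, the
sequences $\eta^\psi(U^\e)$ and $q^\psi(U^\e)$ are bounded in
$L^\ell_{loc}(\R^2_+)$, and $\eta^\psi(U^\e)_t+q^\psi(U^\e)_x$ is
precompact in $H^{-1}_{loc}(\R^2_+)$.
\end{proposition}

\begin{proof}
Lemmas \ref{entropies}(i) and \ref{density} give the first assertion with
$\ell=(2+2\theta)/(1+\theta/2)>2$. Thus the left-hand side of
\eqref{entropy} is bounded in $W^{-1,\ell}_{loc}$. On the right-hand side,
$\eta_m^\psi$ is bounded, so $\e\eta_m^\psi u_x^\e\to0$ in $L^2_{loc}$ by
Lemma~\ref{energy}, while $D^\psi$ is bounded in $L^1_{loc}$ by
\eqref{dissipation}. Murat's lemma applies.
\end{proof}

\section{Young Measures and the Commutator Relation}

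The maps $U^\e$ are bounded in $L^1_{loc}$ and take values in the closed
half-plane $\Sigma=[0,\infty)\times\R$. By the Young measure theorem
\cite{Ball,Tartar}, a subsequence generates probability measures
$\nu_{t,x}$ on $\Sigma$ with the following properties, where
$\la g\ra=\int g\,d\nu_{t,x}$.
\begin{enumerate}
\item[(Y1)] If $g\in C(\Sigma)$ and $g(U^\e)$ is bounded in $L^r_{loc}$
with $1<r<\infty$, then $g(U^\e)\rightharpoonup\la g\ra$ in $L^r_{loc}$.
\item[(Y2)] If $g:\Sigma\to[0,\infty]$ is lower semicontinuous, then
$\int_A\la g\ra\le\liminf\int_Ag(U^\e)$ for every bounded measurable set
$A\subset\R^2_+$.
\item[(Y3)] If $\nu_{t,x}$ is the Dirac mass at $U(t,x)$ for a.e.\ $(t,x)$,
then $U^\e\to U$ locally in measure.
\end{enumerate}
We also recall the div-curl lemma \cite{Murat,Tartar}. If
$(\eta_i^\e,q_i^\e)\rightharpoonup(\eta_i,q_i)$ in $L^2_{loc}$ and
$(\eta^\e_i)_t+(q^\e_i)_x$ is precompact in $H^{-1}_{loc}$ for $i=1,2$,
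then $\eta_1^\e q_2^\e-\eta_2^\e q_1^\e\to\eta_1q_2-\eta_2q_1$ in
$\mathcal D'$.

\begin{proposition}\label{young}
For a.e.\ $(t,x)$, the measure $\nu_{t,x}$ is concentrated on $\HH$, has
$\la\rho^{\gamma+1}\ra<\infty$, and satisfies
\begin{equation}\label{commutator}
\theta(s'-s)\la\chi(s)\chi(s')\ra
=\la\chi(s)\ra\la\sigma(s')\ra-\la\chi(s')\ra\la\sigma(s)\ra
\qquad\text{for a.e. }(s,s')\in\R^2 .
\end{equation}
\end{proposition}

\begin{proof}
Extended by $+\infty$ on $\Sigma\setminus\HH$, the energy $\eta^*$ is lower
semicontinuous. The first two assertions follow from (Y2) with
$g=\eta^*+\rho^{\gamma+1}$.

For $\phi,\psi\in C_c^\infty(\R)$, Lemma~\ref{entropies}(i) shows that the
corresponding entropy pairs, extended by zero on $\{\rho=0\}$, are
continuous on $\Sigma$. Proposition~\ref{compact}, the div-curl lemma, and
(Y1) give
\[
\la\eta^\phi q^\psi-\eta^\psi q^\phi\ra
=\la\eta^\phi\ra\la q^\psi\ra-\la\eta^\psi\ra\la q^\phi\ra
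\]
for a.e.\ $(t,x)$, simultaneously for all $\phi,\psi$ in a countable dense
subset of $C_c^\infty(\R)$. Since $\int\chi\,ds=\rho$ and
$|\sigma|\le(|s|+|1-\theta|a)\chi$, the finiteness of
$\la\rho^{\gamma+1}\ra$ implies
\begin{equation}\label{integrable}
\la\chi\ra\in L^1(\R),\qquad\la|\sigma|\ra\in L^1_{loc}(\R),\qquad
\la\chi(s)\chi(s')\ra\in L^1(\R^2).
\end{equation}
By \eqref{det} and Fubini's theorem, the two sides of \eqref{commutator}
have the same integral against each of the functions $\phi(s)\psi(s')$.
Hence they agree a.e.
\end{proof}

\section{Reduction of the Young Measures for All $\gamma\in(1,\infty)$}

In this section, $\nu$ is any probability measure on $\HH$ that satisfies
$\la\rho^{\gamma+1}\ra<\infty$, and hence \eqref{integrable}, together with
\eqref{commutator}. Put
\[
f(s)=\la\chi(s)\ra\in[0,\infty],\qquad J=\{s:f(s)>0\}.
\]
Each function $\chi(U;\cdot)$ is lower semicontinuous, and by Fatou's lemma
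so is $f$. Thus $J$ is open and $1/f$ is locally bounded on $J$, with
$1/f=0$ on the null set where $f=\infty$. On $J$, define
\[
\Phi(U;s)=\frac{\chi(U;s)}{f(s)},\qquad
h(s)=\frac{\la\sigma(s)\ra}{\theta f(s)} .
\]
Then $h\in L^1_{loc}(J)$, and \eqref{commutator} becomes
\begin{equation}\label{loewner}
\la\Phi(s)\Phi(s')\ra=\frac{h(s')-h(s)}{s'-s}
\qquad\text{for a.e. }(s,s')\in J\times J .
\end{equation}

\begin{lemma}\label{endpoints}
For $\nu$-a.e.\ state $U$ with $\rho>0$, neither $z$ nor $w$ belongs to
$J$.
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(J)$ with $\zeta\ge0$.

\smallskip
{\it Step 1. Averaging along the diagonal gives a smooth kernel.}
The function
\[
H(r)=\int\zeta(s)h(s+r)\,ds=\int\zeta(s-r)h(s)\,ds
\]
is $C^\infty$ near $r=0$. By \eqref{loewner}, for a.e.\ $(r,r')$ near
$(0,0)$,
\begin{equation}\label{G}
\int\zeta(s)\la\Phi(s+r)\Phi(s+r')\ra\,ds
=\frac{H(r')-H(r)}{r'-r}=G(r,r'),
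\end{equation}
where $G(r,r'):=\int_0^1H'(r+y(r'-r))\,dy$ is $C^\infty$ near $(0,0)$.

\smallskip
{\it Step 2. An upper bound on average.}
Fix an integer $n>2\lambda+3$. Choose a bounded function $k$ on $[0,3]$
with
\[
k=1\ \text{ on }[0,2],\qquad
\int_0^3r^jk(r)\,dr=0\ \text{ for }0\le j<n .
\]
One can take $k$ to be a polynomial of degree less than $n$ on $(2,3]$,
because the Gram matrix of $1,r,\dots,r^{n-1}$ in $L^2(2,3)$ is invertible.
For small $\delta>0$, define
\[
X_\delta(U)=\int\zeta(s)\Big(\int_0^3k(r)\,\Phi(U;s+\delta r)\,dr\Big)^2ds
\ \ge0 .
\]
Expand the square and use \eqref{G}. Fubini's theorem applies by
\eqref{integrable} and the local boundedness of $1/f$, and gives
\[
\la X_\delta\ra=\int_0^3\!\!\int_0^3k(r)k(r')\,G(\delta r,\delta r')\,drdr'
\le C\delta^n .
\]
The inequality is Taylor's formula for $G$ in its first variable: the terms
of degree less than $n$ vanish upon integration against $k$. By Fatou's
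lemma, along a fixed sequence $\delta\to0$,
\begin{equation}\label{upper}
\liminf_{\delta\to0}\delta^{-n}X_\delta(U)<\infty
\qquad\text{for $\nu$-a.e. }U .
\end{equation}

\smallskip
{\it Step 3. A lower bound at an endpoint.}
Fix a state $U$ with $\rho>0$ and $\zeta(w)>0$. Below, $\delta$ is small,
and the constants $c>0$ may depend on $U$ but not on $\delta$. Let
$w-2\delta<s<w-\delta$. Then $\Phi(U;s+\delta r)=0$ for $r\ge2$, so only
the values $k=1$ enter the inner integral. By the Cauchy-Schwarz
inequality,
\[
\int_0^3k(r)\,\Phi(U;s+\delta r)\,dr
=\frac1\delta\int_s^w\frac{\chi}{f}\,ds'
\ge\frac{1}{\delta\|f\|_{L^1}}\Big(\int_{w-\delta}^w\sqrt\chi\,ds'\Big)^2
\ge c\,\delta^{\lambda+1},
\]
where we used that $\chi(U;s')\ge c(w-s')^\lambda$ for $u<s'<w$. Squaring
and integrating over these $s$, we obtain
$X_\delta(U)\ge c\,\delta^{2\lambda+3}$. As $n>2\lambda+3$, the state $U$
lies in the exceptional null set of \eqref{upper}.

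Countably many sets $\{\zeta>0\}$ cover $J$, so $w\notin J$ for
$\nu$-a.e.\ state with $\rho>0$. The same argument with $s-\delta r$ in
place of $s+\delta r$ gives $z\notin J$.
\end{proof}

\begin{proposition}\label{dirac}
The measure $\nu$ is a Dirac mass.
\end{proposition}

\begin{proof}
If $\nu(\{\rho>0\})=0$, then $\nu$ is the Dirac mass at the vacuum. Suppose
that $\nu(\{\rho>0\})>0$. If $U\in\supp\nu$, $\rho>0$, and $z<s<w$, then
$\chi(\cdot\,;s)>0$ in a neighborhood of $U$, so $f(s)>0$. Thus
$(z,w)\subset J$. By Lemma~\ref{endpoints}, the interval $(z,w)$ is a
connected component of $J$ for $\nu$-a.e.\ state with $\rho>0$.

There are at most countably many components, and $(z,w)$ determines $U$.
Hence some state $U_1$, whose interval $I$ is a component of $J$, has mass
$\alpha=\nu(\{U_1\})>0$. For $\nu$-a.e.\ other state, $\chi$ and $\sigma$
vanish on $I$. By \eqref{det}, relation \eqref{commutator} on $I\times I$
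reads
\[
(\alpha-\alpha^2)\,\theta(s'-s)\chi(U_1;s)\chi(U_1;s')=0 .
\]
Therefore $\alpha=1$.
\end{proof}

\begin{remark}
The closing identity $\alpha=\alpha^2$ is classical, and the strategy of
first excluding the endpoints from $J$ also underlies the fractional
derivative method; see \cite{LPS,LW}. The new ingredient is the proof of
Lemma~\ref{endpoints}.
\end{remark}

\section{Convergence to a Finite-Energy Entropy Solution}

We can now prove \cite[Theorem 8.1]{CP}. The statement there contains the
additional hypothesis $\int\rho_0^\e|u_0^\e-\bar u|\,dx\le M_0$, which we
do not need.

\begin{theorem}\label{main}
Let $\gamma>1$. Suppose that the smooth data $(\rho_0^\e,u_0^\e)$ satisfy,
with $E_0$ and $E_1$ independent of $\e$:
\begin{enumerate}
\item[(i)] $\rho_0^\e\ge c_0^\e$ for some constant $c_0^\e>0$;
\item[(ii)] $\int\big(\frac12\rho_0^\e|u_0^\e-\bar u|^2
+e^*(\rho_0^\e,\bar\rho)\big)\,dx\le E_0$;
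\item[(iii)] $\e^2\int|\rho^\e_{0,x}|^2(\rho_0^\e)^{-3}\,dx\le E_1$;
\item[(iv)] $(\rho_0^\e,\rho_0^\e u_0^\e)\to U_0=(\rho_0,\rho_0u_0)$ in
$\mathcal D'(\R)$ as $\e\to0$.
\end{enumerate}
Let $U^\e=(\rho^\e,\rho^\e u^\e)$ be the corresponding solutions of
\eqref{NS}--\eqref{data}. Then a subsequence of $U^\e$ converges almost
everywhere, as $\e\to0$, to a finite-energy entropy solution of
\eqref{Euler} with initial data $U_0$.
\end{theorem}

\begin{proof}
{\it Step 1. Convergence and the energy bound.}
By Propositions \ref{young} and \ref{dirac} and (Y3), a subsequence of
$U^\e$ converges a.e.\ to a map $U:\R^2_+\to\HH$. Fatou's lemma and Lemmas
\ref{energy} and \ref{cubic} give
\begin{equation}\label{limit}
E[U(t)]\le(1+E_0)\exp(C_0t)\ \text{ for a.e. }t,\qquad
\rho(1+|u|+a)^3\in L^1_{loc},
\end{equation}
where $u:=0$ on the vacuum. This proves Definition~\ref{solution}(i). The
data $U_0^\e$ are bounded in $L^{2\gamma/(\gamma+1)}_{loc}$ and so converge
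weakly in that space. Since $E$ is convex and lower semicontinuous, we also
have $E[U_0]\le E_0$.

\smallskip
{\it Step 2. Functions of subcubic growth.}
Let $g$ be continuous on $\{\rho>0\}$, vanish at the vacuum, and satisfy
$|g|\le C\rho(1+|u|+a)^{3-\beta}$ for some $\beta\in(0,1)$. We claim that
\begin{equation}\label{subcubic}
g(U^\e)\to g(U)\qquad\text{in }L^1((0,T)\times K)
\end{equation}
for every $T$ and $K$. By Lemma~\ref{density}, $\rho^\e\to\rho$ in this
space. By H\"older's inequality and Lemma~\ref{cubic},
\[
\iint_A|g(U^\e)|\,dxdt\le C\Big(\iint_A\rho^\e\,dxdt\Big)^{\beta/3}
\qquad\text{for measurable }A\subset(0,T)\times K .
\]
Thus $g(U^\e)$ is equi-integrable and tends to zero in $L^1$ on the set
$\{\rho=0\}$. On $\{\rho>0\}$ it converges a.e.\ to $g(U)$, and Vitali's
theorem gives \eqref{subcubic}.

\smallskip
{\it Step 3. The equations and the initial data.}
Step 2 applies to the components of $U$ and $F(U)$, and $\e u_x^\e\to0$ in
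$L^2((0,T)\times\R)$. With hypothesis (iv), the weak form of \eqref{NS}
therefore converges to the identity in Definition~\ref{solution}(iii). This
also gives Definition~\ref{solution}(ii) for $\psi=\pm1$ and $\psi=\pm s$.

\smallskip
{\it Step 4. The energy inequality.}
Let $(\eta^\beta,q^\beta)$ be the pair generated by the function
$\psi_\beta$ of Lemma~\ref{entropies}(iii), and let
$0\le\varphi\in C_c^\infty(\R^2_+)$. That lemma and $\psi_\beta''\ge0$ give
$D^{\psi_\beta}\ge-C\beta\e|u_x^\e a_x^\e|$. By \eqref{entropy} and
Lemma~\ref{energy},
\begin{equation}\label{almost}
\iint\big(\eta^\beta(U^\e)\varphi_t+q^\beta(U^\e)\varphi_x\big)\,dxdt
\ge\iint\e\,\eta_m^\beta(U^\e)u_x^\e\varphi_x\,dxdt-C_\varphi\beta,
\end{equation}
where $C_\varphi$ is independent of $\e$ and $\beta$.

Fix $\beta$. We have $|\psi_\beta'|\le C_\beta(1+|s|)^{1-\beta}$ and
$\psi_\beta\le C_\beta(1+|s|)^{2-\beta}$. Hence Step 2 applies to
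$\eta^\beta$ and $q^\beta$, and
\[
\e|\eta_m^\beta(U^\e)u_x^\e|\le C_\beta\,\e^{\beta/2}
\big(\sqrt\e\,(1+|u^\e|+a^\e)\big)^{1-\beta}\,\sqrt\e\,|u_x^\e| .
\]
The last expression tends to zero in $L^1_{loc}$, by \eqref{unweighted} and
Lemma~\ref{energy}. Letting $\e\to0$ in \eqref{almost}, we obtain
\[
\iint\big(\eta^\beta(U)\varphi_t+q^\beta(U)\varphi_x\big)\,dxdt
\ge-C_\varphi\beta .
\]
Finally, $0\le\psi_\beta\le s^2/2$, and $\psi_\beta\to s^2/2$ pointwise as
$\beta\to0$. Thus $(\eta^\beta,q^\beta)(U)\to(\eta^*,q^*)(U)$ pointwise,
with the majorant $C\rho(1+|u|+a)^3$, which is locally integrable by
\eqref{limit}. Dominated convergence gives $\eta^*(U)_t+q^*(U)_x\le0$.
This is Definition~\ref{solution}(ii) for $\psi=s^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} J.~M. Ball, {\sl A version of the fundamental theorem for
Young measures}, In: {\it PDEs and Continuum Models of Phase Transitions},
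Lecture Notes in Physics {\bf 344}, pp.~207--215, Springer, 1989.

\bibitem{BD} D. Bresch and B. Desjardins, {\sl Existence of global weak
solutions for a 2D viscous shallow water equations and convergence to the
quasi-geostrophic model}, {\it Comm. Math. Phys.} {\bf 238} (2003),
211--223.

\bibitem{CKV} G. Chen, M.-J. Kang, and A.~F. Vasseur, {\sl From
Navier-Stokes to BV solutions of the barotropic Euler equations},
arXiv:2401.09305.

\bibitem{Chen} G.-Q. Chen, {\sl Convergence of the Lax-Friedrichs scheme
for isentropic gas dynamics (III)}, {\it Acta Math. Sci.} {\bf 6} (1986),
75--120.

\bibitem{CHLWW} G.-Q. Chen, F. Huang, T. Li, W. Wang, and Y. Wang,
{\sl Global finite-energy solutions of the compressible Euler-Poisson
equations for general pressure laws with large initial data of spherical
symmetry}, {\it Comm. Math. Phys.} {\bf 405} (2024).

\bibitem{CHW} G.-Q. Chen, F. Huang, and D. Wang, {\sl Global martingale
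entropy solutions to the stochastic isentropic Euler equations},
arXiv:2512.22719.

\bibitem{CP} G.-Q. Chen and M. Perepelitsa, {\sl Vanishing viscosity limit
of the Navier-Stokes equations to the Euler equations for compressible
fluid flow}, {\it Comm. Pure Appl. Math.} {\bf 63} (2010), 1469--1504.
Numbering refers to arXiv:0910.2360.

\bibitem{CP2} G.-Q. Chen and M. Perepelitsa, {\sl Vanishing viscosity
solutions of the compressible Euler equations with spherical symmetry and
large initial data}, {\it Comm. Math. Phys.} {\bf 338} (2015), 771--800.

\bibitem{DCL} X. Ding, G.-Q. Chen, and P. Luo, {\sl Convergence of the
Lax-Friedrichs scheme for isentropic gas dynamics (I)--(II)}, {\it Acta
Math. Sci.} {\bf 5} (1985).

\bibitem{DiPerna} R.~J. DiPerna, {\sl Convergence of the viscosity method
for isentropic gas dynamics}, {\it Comm. Math. Phys.} {\bf 91} (1983),
1--30.

\bibitem{Donoghue} W.~F. Donoghue, Jr., {\sl Monotone Matrix Functions and
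Analytic Continuation}, Springer, 1974.

\bibitem{Gi} D. Gilbarg, {\sl The existence and limit behavior of the
one-dimensional shock layer}, {\it Amer. J. Math.} {\bf 73} (1951),
256--274.

\bibitem{Hoff} D. Hoff, {\sl Global solutions of the equations of
one-dimensional, compressible flow with large data and forces, and with
differing end states}, {\it Z. Angew. Math. Phys.} {\bf 49} (1998),
774--785.

\bibitem{HL} D. Hoff and T.-P. Liu, {\sl The inviscid limit for the
Navier-Stokes equations of compressible, isentropic flow with shock data},
{\it Indiana Univ. Math. J.} {\bf 38} (1989), 861--915.

\bibitem{Kanel} Ya. Kanel, {\sl On a model system of equations of
one-dimensional gas motion}, {\it Diff. Urav.} {\bf 4} (1968), 721--734.

\bibitem{LW} P.~G. LeFloch and M. Westdickenberg, {\sl Finite energy
solutions to the isentropic Euler equations with geometric effects},
{\it J. Math. Pures Appl.} {\bf 88} (2007), 389--429.

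\bibitem{LPS} P.-L. Lions, B. Perthame, and P.~E. Souganidis,
{\sl Existence and stability of entropy solutions for the hyperbolic
systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates},
{\it Comm. Pure Appl. Math.} {\bf 49} (1996), 599--638.

\bibitem{LPT} P.-L. Lions, B. Perthame, and E. Tadmor, {\sl Kinetic
formulation of the isentropic gas dynamics and $p$-systems}, {\it Comm.
Math. Phys.} {\bf 163} (1994), 415--431.

\bibitem{Loewner} K. L\"owner, {\sl \"Uber monotone Matrixfunktionen},
{\it Math. Z.} {\bf 38} (1934), 177--216.

\bibitem{Murat} F. Murat, {\sl Compacit\'e par compensation}, {\it Ann.
Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 5} (1978), 489--507.

\bibitem{Murat2} F. Murat, {\sl L'injection du c\^one positif de $H^{-1}$
dans $W^{-1,q}$ est compacte pour tout $q<2$}, {\it J. Math. Pures Appl.}
{\bf 60} (1981), 309--322.

\bibitem{SS} M.~R.~I. Schrecker and S. Schulz, {\sl Vanishing viscosity
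limit of the compressible Navier-Stokes equations with general pressure
law}, {\it SIAM J. Math. Anal.} {\bf 51} (2019), 2168--2205;
arXiv:1810.07636.

\bibitem{Tartar} L. Tartar, {\sl Compensated compactness and applications
to partial differential equations}, In: {\it Nonlinear Analysis and
Mechanics: Heriot-Watt Symposium}, Vol.~IV, pp.~136--212, Pitman, 1979.

\end{thebibliography}
\end{document}
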